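\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\aQ}{\widetilde{\mathrm{Q}}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\aSR}{\widetilde{\mathrm{SR}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sss}{ss}
\DeclareMathOperator{\init}{in}

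\title{The smallest asymptotic subrank of a concise tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how small the asymptotic subrank of a concise $3$-tensor can be, a problem raised by Bri\"et, Christandl, Leigh, Shpilka and Zuiddam. We show that every concise tensor degenerates to a concise tight tensor of the same format. This reduces the problem to an entropy inequality which does not depend on the field. We find the minimum up to a factor $3$ for every format, and we show that it equals $2\sqrt{n-1}$ for the format $n\times n\times n$ with $n\geq 65$. The known lower bound $n^{1/3}$ is thus replaced by the optimal order $n^{1/2}$. As an application, we find the exact length beyond which a narrow tensor of width at least $7$ has maximal asymptotic subrank. Finally, for symmetric tensors we raise the known lower bound $n^{1/2}$ to the optimal order $n^{2/3}$.
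\end{abstract}

\maketitle

\section*{Introduction}

A matrix with $n$ linearly independent rows can be reduced to the identity matrix of size $n$. For tensors of order three, the size of the largest identity that can be reached by linear maps is called the subrank, and was introduced by Strassen \cite{Str87}. Its growth rate along Kronecker powers is the asymptotic subrank $\aQ$. This parameter is central to the theory of fast matrix multiplication, where it enters both the algorithms \cite{CW90,Str91} and the barriers to them \cite{CVZ21}. It also measures the rate at which GHZ states can be distilled from a tripartite quantum state, and the slice rank method of additive combinatorics \cite{Tao16} is a way of bounding it from above.

The tensor analogue of having independent rows and columns is conciseness: the slices in each of the three directions are linearly independent. Every tensor can be made concise by discarding redundant coordinates. It is therefore a basic question how much asymptotic subrank is forced by conciseness alone. Bri\"et, Christandl, Leigh, Shpilka and Zuiddam \cite{BCLSZ} proved that a concise tensor with smallest dimension $n$ satisfies $\aQ\geq n^{1/3}$, and that a concise symmetric tensor satisfies $\aQ\geq n^{1/2}$. They also proved that $\aQ=n$ as soon as another dimension is large enough in terms of $n$. These estimates are the core of their theorem that the values of $\aQ$ over a finite field have no accumulation point.

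However, they left open whether either of the two exponents is optimal; see \cite[Section~1.2]{BCLSZ}. The smallest example known to them is the null algebra $\K[x_1,\ldots,x_{n-1}]/(x_1,\ldots,x_{n-1})^2$, for which $\aQ=2\sqrt{n-1}$ when $n\geq5$ \cite{Str91}. This algebra is known to be extremal for $n=2$ \cite{CGZ} and for $n=3$ \cite{GZ}, in the latter case through the classification of matrix spaces of small rank. The inequality between maximum ranks of slice spaces behind the cube-root bound has since been extended to higher order \cite{CHNVZ}, and there has been substantial progress on Strassen's support functionals \cite{SDW,ALP}, which bound $\aQ$ from above. To our knowledge, the two lower bounds of \cite{BCLSZ} have not been improved.

\medskip

\textbf{Our contribution. } We answer both questions, over every field. Our argument can be phrased in the framework of Alfarano, Borello and Neri \cite{ABN}, which builds on \cite{BNRS}. There, the three slice spaces of a tensor are a matrix rank-metric code, its column-system and its row-system, and the supports of the code are read from the two systems. Concise tensors are the generator tensors of column- and row-nondegenerate codes. Replacing a code by the span of its leading terms keeps its dimension, but usually makes it degenerate. We repair this by passing to each of the two systems in turn and reducing it to echelon form, and we show that no repair undoes an earlier one. The outcome is our structural result: \textit{every concise tensor degenerates to a concise tight tensor of the same format}; see Theorem~\ref{thm:tight}.

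Leading positions in matrix spaces were used by Meshulam \cite{Mes85}, and in \cite{BCLSZ} for the symmetric bound. When two of the slice spaces of an $n\times n\times n$ tensor contain invertible matrices, a degeneration to the null algebra follows from work of Bl\"aser and Lysikov \cite{BL16}; see \cite[Section~3.2]{GZ}. The new feature of Theorem~\ref{thm:tight} is that conciseness is kept in all three directions without any hypothesis on ranks.

Strassen's entropy formula for tight tensors \cite{Str91} then makes the problem combinatorial. Let $\mu(a,b,c)$ be the smallest asymptotic subrank of a concise tensor of format $a\times b\times c$, where $2\leq a\leq b\leq c\leq ab$. We prove that $\mu(a,b,c)$ does not depend on the field and that
\[
\beta\leq\mu(a,b,c)\leq 3\beta,\qquad\text{where}\qquad \log\beta=\frac{\log a\cdot\log b}{\log (ab^2/c)};
\]
see Theorem~\ref{thm:formats}. In particular, $\aQ\geq\sqrt a$ for every concise tensor with smallest dimension $a$.

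When $a\geq65$ and $c\leq a+b-1$, we compute $\mu(a,b,c)$ exactly; see Theorem~\ref{thm:exact}. For cubic formats the result is
\[
\mu(n,n,n)=2\sqrt{n-1}\qquad\text{for every }n\geq65,
\]
so the null algebra is extremal. The same inequality shows that, for $a\geq7$, the condition $b>(a-1)^{a-1}$ forces $\aQ=a$, and that this threshold is sharp; see Theorem~\ref{thm:narrow}. For $4\leq n\leq 64$ we obtain bounds on $\mu(n,n,n)$, but not its exact value.

Finally, we consider codes that are equivalent to their own column-system, a class which includes those generated by concise symmetric tensors. For these we prove $\aQ\geq n^{2/3}$, which is optimal up to a factor smaller than $2$; see Theorem~\ref{thm:symmetric}. All these statements also hold for the asymptotic slice rank.

\medskip

\textbf{Outline. } Section~\ref{sec:background} fixes the notation and states the known results that we use. The degeneration theorem is proved in Section~\ref{sec:degenerations}. Section~\ref{sec:formats} treats arbitrary formats up to a constant factor, and Section~\ref{sec:extremal} contains the exact results. Symmetric tensors are the subject of Section~\ref{sec:symmetric}, which ends with the questions that remain open.

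\section{Background and notations}\label{sec:background}

In all that follows,
\[
\boxed{\K\text{ is an arbitrary field and logarithms are taken in base }2.}
\]

\subsection{Slice spaces, codes and systems}

\begin{notation}
We put $[n]:=\{1,\ldots,n\}$ and denote the standard basis vectors by $e_1,e_2,\ldots$. A tensor of \textbf{format} $n_1\times n_2\times n_3$ is an element $T\in\K^{n_1}\otimes\K^{n_2}\otimes\K^{n_3}$. Its entries $T_x$ are indexed by the triples $x=(x_1,x_2,x_3)\in[n_1]\times[n_2]\times[n_3]$, and $\supp(T):=\{x: T_x\neq0\}$. Fixing $x_i=j$ gives a matrix, the \textbf{$j$-th slice in direction $i$}. The positions of such a matrix are called \textbf{cells}. The slices in direction $i$ span the \textbf{slice space} $\sss_i(T)$, whose dimension is denoted by $r_i(T)$.
\end{notation}

\begin{definition}
The tensor $T$ is \textbf{concise} if $r_i(T)=n_i$ for every $i\in[3]$.
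\end{definition}

In the terminology of \cite[Section~3]{ABN}, the space $\mC=\sss_1(T)$ is a matrix rank-metric code, $\sss_3(T)$ is its \textbf{column-system}, and $\sss_2(T)^\top$ is its \textbf{row-system}. The rows of the codewords span a space of dimension $r_3(T)$, and their columns span a space of dimension $r_2(T)$. Hence $T$ is concise if and only if $\mC$ has dimension $n_1$ and is both column- and row-nondegenerate. The \textbf{cyclic shift} $T^\sigma$, defined by $(T^\sigma)_{(x_3,x_1,x_2)}=T_{(x_1,x_2,x_3)}$, is the tensor whose code is the column-system of $T$.

The dimensions $a\leq b\leq c$ of a concise tensor satisfy $c\leq ab$, because the $c$ longest-direction slices are independent $a\times b$ matrices. Every nonzero tensor $T$ is obtained, after a change of bases, by adding zero slices to a concise tensor of format $r_1(T)\times r_2(T)\times r_3(T)$.

\subsection{Subrank and degenerations}

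The \textbf{subrank} $\Q(T)$ is the largest $r$ such that $(A_1\otimes A_2\otimes A_3)T=\sum_{j=1}^re_j\otimes e_j\otimes e_j$ for some linear maps $A_1,A_2,A_3$. The \textbf{slice rank} $\SR(T)$ is the least number of tensors, each having $r_i=1$ for some $i$, whose sum is $T$. It is subadditive, and it is at most $s$ if $\supp(T)$ is covered by $s$ slices. Denoting the Kronecker product by $\boxtimes$, we put
\[
\aQ(T):=\lim_{N\to\infty}\Q(T^{\boxtimes N})^{1/N},\qquad \aSR(T):=\liminf_{N\to\infty}\SR(T^{\boxtimes N})^{1/N}.
\]
These numbers are unaffected by changes of bases, by zero slices and by permutations of the directions. Tao \cite{Tao16} proved that $\Q\leq\SR$, whence
\begin{equation}\label{eq:tao}
\aQ(T)\leq\aSR(T)\leq\min\{n_1,n_2,n_3\}.
\end{equation}

We say that $T$ \textbf{degenerates} to $S$, and write $T\unrhd S$, if there are matrices $A_i(\eps)$ over $\K[\eps,\eps^{-1}]$ such that $(A_1(\eps)\otimes A_2(\eps)\otimes A_3(\eps))T$ is a polynomial in $\eps$ with constant term $S$. This relation is transitive and compatible with $\boxtimes$; see \cite[Chapter~15]{BCS}.

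\begin{theorem}[{\cite[Theorem~3.10 and Proposition~5.10]{Str88}}]\label{thm:monotone}
The asymptotic subrank is invariant under field extensions, and $T\unrhd S$ implies $\aQ(T)\geq\aQ(S)$.
\end{theorem}

\subsection{Tight tensors and entropy}

\begin{definition}
A \textbf{weight} is a triple $\omega=(\omega_1,\omega_2,\omega_3)$ of maps $\omega_i:[n_i]\to\Z$. We write $\omega(x):=\omega_1(x_1)+\omega_2(x_2)+\omega_3(x_3)$. A set $\Phi\subseteq[n_1]\times[n_2]\times[n_3]$ is called
\begin{itemize}
\item \textbf{tight} if $\omega$ vanishes on $\Phi$ for some weight $\omega$ whose three components are injective;
\item \textbf{Latin} if any two distinct elements of $\Phi$ agree in at most one coordinate;
\item \textbf{full} if its three projections are surjective.
\end{itemize}
A tensor is \textbf{tight} if its support is tight.
\end{definition}

\begin{remark}\label{rem:latin}
A tight set is Latin, and the support of a concise tensor is full. Conversely, a tensor with full Latin support is concise, since its slices in each direction are nonzero and have pairwise disjoint supports.
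\end{remark}

We denote the Shannon entropy by $H$, and the binary entropy function by $h$. For a probability distribution $P$ on $\Phi$, let $P_1,P_2,P_3$ be its marginals, and put
\[
\mH(\Phi):=\max_P\ \min\{H(P_1),H(P_2),H(P_3)\}.
\]
The following theorem of Strassen is the main external input of the paper. See also \cite[Section~4]{CVZ23} and, for the slice rank, \cite{ST16}.

\begin{theorem}[{\cite[Proposition~5.4]{Str91}}]\label{thm:strassen}
If $S$ is a nonzero tight tensor over any field, then $\aQ(S)=\aSR(S)=2^{\mH(\supp(S))}$.
\end{theorem}

We also use the standard estimate for Hamming balls. If $s\geq2$ and $0<p\leq1-1/s$, then
\begin{equation}\label{eq:ball}
\bigl|\{y\in[s]^N: y\text{ has at most }pN\text{ entries different from }1\}\bigr|\leq 2^{N(h(p)+p\log(s-1))}.
\end{equation}
Indeed, draw the entries of $y$ independently, giving probability $1-p$ to the symbol $1$ and $p/(s-1)$ to each other symbol. Every word of the ball then has probability at least the inverse of the right-hand side.

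\section{Degenerations of codes and their systems}\label{sec:degenerations}

The aim of this section is to make a concise tensor tight without losing conciseness. Only row reduction is involved, so no assumption on $\K$ is needed.

\begin{definition}
A weight $\omega$ is \textbf{admissible} for $T$ if $\omega\geq0$ on $\supp(T)$, and it is a \textbf{grading} of $T$ if $\omega=0$ on $\supp(T)$. If $\omega$ is admissible, the \textbf{initial tensor} $\init_\omega(T)$ is obtained from $T$ by replacing with zero all the entries $T_x$ with $\omega(x)>0$.
\end{definition}

Clearly $\omega$ is a grading of $\init_\omega(T)$. Multiplying the $j$-th slice in direction $i$ by $\eps^{\omega_i(j)}$, for all $i$ and $j$, shows that $T\unrhd\init_\omega(T)$. The \textbf{weight of a cell} in direction $3$ is $\omega_1(x_1)+\omega_2(x_2)$, and similarly in the other directions. An \textbf{elementary operation} in direction $i$ adds a multiple of one slice in that direction to another one. It is a change of basis, so it preserves $r_1$, $r_2$ and $r_3$.

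The next lemma restores the dimension of one slice space of the initial tensor, at no cost for the other two.

\begin{lemma}\label{lem:repair}
Let $T$ be concise, let $\omega$ be admissible for $T$, and let $i\in[3]$. There exist a tensor $T'$, obtained from $T$ by elementary operations in direction $i$, and a weight $\omega'$ admissible for $T'$, with $\omega'_\ell=\omega_\ell$ for $\ell\neq i$, such that the following hold.
\begin{enumerate}
\item $r_i(\init_{\omega'}(T'))=n_i$, and $r_\ell(\init_{\omega'}(T'))\geq r_\ell(\init_\omega(T))$ for $\ell\neq i$.
\item Every grading of $T$ is a grading of $T'$.
\item If the cells in direction $i$ have pairwise distinct weights, then $\omega'_i$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to permuting the directions, we may take $i=3$. Let $X_1,\ldots,X_{n_3}$ be the slices in direction $3$, which form a basis of the column-system. Order the cells totally, in such a way that their weights are nondecreasing. The \textbf{pivot} of a nonzero matrix is the first cell in which it has a nonzero entry.

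Suppose that two slices $X_j$ and $X_k$ have the same pivot, and name them so that $\omega_3(k)\leq\omega_3(j)$. Subtract from $X_j$ the multiple of $X_k$ that cancels the entry in the pivot. This operation has three properties.
\begin{itemize}
\item The weight $\omega$ stays admissible, because every cell in the support of $X_k$ has weight at least $-\omega_3(k)\geq-\omega_3(j)$.
\item The numbers $r_\ell(\init_\omega(T))$ do not change. Indeed, the $j$-th slice of the initial tensor consists of the entries of $X_j$ in the cells of weight $-\omega_3(j)$. If $\omega_3(k)<\omega_3(j)$, then $X_k$ vanishes in these cells and the initial tensor is unchanged. If $\omega_3(k)=\omega_3(j)$, then the initial tensor undergoes the same elementary operation.
\item Every grading $g$ stays a grading. Indeed, if $(x_1,x_2)$ is the common pivot, then $g_3(j)=-g_1(x_1)-g_2(x_2)=g_3(k)$.
\end{itemize}
The new $X_j$ is nonzero, since the slices are independent, and its pivot comes later than the old one. Thus, after finitely many such operations, we reach a tensor $T'$ whose slices $X'_1,\ldots,X'_{n_3}$ have pairwise distinct pivots. It satisfies (2).

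Define $\omega'_3(j)$ as minus the weight of the pivot of $X'_j$. Then $\omega'$ is admissible for $T'$, and (3) holds. The slices of $\init_{\omega'}(T')$ have the same pivots as those of $T'$. They are therefore independent, that is, $r_3(\init_{\omega'}(T'))=n_3$.

Since $\omega$ is admissible for $T'$, we have $\omega'_3(j)\leq\omega_3(j)$ for every $j$. If equality holds, then $\init_\omega(T')$ and $\init_{\omega'}(T')$ have the same $j$-th slice. Otherwise, the $j$-th slice of $\init_\omega(T')$ is zero. Hence $\init_\omega(T')$ arises from $\init_{\omega'}(T')$ by replacing some slices with zero, and
\[
r_\ell(\init_{\omega'}(T'))\geq r_\ell(\init_\omega(T'))=r_\ell(\init_\omega(T))\qquad\text{for }\ell=1,2.\qedhere
\]
\end{proof}

We now apply the lemma to the code and to its two systems, one after the other.

\begin{proposition}\label{prop:round}
Let $T$ be concise and let $i\in[3]$. Then $T$ degenerates to a concise tensor $S$ of the same format such that every grading of $T$ is a grading of $S$, and $S$ has a grading whose $i$-th component is injective.
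\end{proposition}

\begin{proof}
We may take $i=1$. Start from the weight given by $\omega_1(j)=0$, $\omega_2(j)=j$ and $\omega_3(j)=n_2j$. It is admissible, and the cells in direction $1$ have pairwise distinct weights. Apply Lemma~\ref{lem:repair} in direction $1$, then to the resulting pair in direction $3$, and then in direction $2$. This is allowed, since elementary operations preserve conciseness. Let $(T^*,\omega^*)$ be the final pair, and put $S:=\init_{\omega^*}(T^*)$. Then $T\unrhd S$.

By Lemma~\ref{lem:repair}(1), each of the three steps brings one of the numbers $r_\ell$ of the initial tensor to its maximum $n_\ell$, and does not decrease the other two. Thus $S$ is concise. By (2), every grading of $T$ is a grading of $T^*$, and hence of $S$. By (3), the first component of the weight is injective after the first step, and the later steps do not modify it. Therefore $\omega^*$ is a grading of $S$ with $\omega^*_1$ injective.
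\end{proof}

\begin{example}
Let $\K=\F_2$, and let $T$ generate the code spanned by $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. We start from $\omega_2=(1,2)$ and $\omega_3=(2,4)$. The first step gives $\omega_1=(-3,-4)$. The initial code is then spanned by $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, so it is column-degenerate. The step on the column-system lowers $\omega_3$ to $(2,3)$. The initial code becomes the span of $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which is column- and row-nondegenerate.
\end{example}

\begin{theorem}\label{thm:tight}
Every concise tensor degenerates to a concise tight tensor of the same format.
\end{theorem}

\begin{proof}
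Apply Proposition~\ref{prop:round} successively for $i=1,2,3$. We obtain a concise degeneration $S$ with three gradings $\omega^{(1)},\omega^{(2)},\omega^{(3)}$ such that $\omega^{(i)}_i$ is injective for each $i$. For every integer $N$, the weight $\omega=\omega^{(1)}+N\omega^{(2)}+N^2\omega^{(3)}$ is a grading of $S$. For distinct $j,k\in[n_i]$, the difference $\omega_i(j)-\omega_i(k)$ is a nonzero polynomial in $N$. Hence all three components of $\omega$ are injective when $N$ is large.
\end{proof}

For $2\leq a\leq b\leq c\leq ab$, let $\mu(a,b,c)$ be the infimum of $\aQ(T)$ over all concise tensors $T$ of format $a\times b\times c$. Such tensors exist; one is given in Proposition~\ref{prop:upper}.

\begin{corollary}\label{cor:reduction}
We have
\[
\boxed{\mu(a,b,c)=\min\bigl\{2^{\mH(\Phi)}\;:\;\Phi\subseteq[a]\times[b]\times[c]\text{ full and tight}\bigr\}.}
\]
In particular, the infimum is attained, does not depend on $\K$, and does not change if $\aQ$ is replaced by $\aSR$.
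\end{corollary}

\begin{proof}
If $T$ is concise, then Theorems~\ref{thm:tight}, \ref{thm:monotone} and~\ref{thm:strassen} give a full tight set $\Phi$ with $\aSR(T)\geq\aQ(T)\geq2^{\mH(\Phi)}$. Conversely, if $\Phi$ is full and tight, then any tensor with support $\Phi$ is concise by Remark~\ref{rem:latin}, and both parameters equal $2^{\mH(\Phi)}$ on it.
\end{proof}

\section{Bounds for arbitrary formats}\label{sec:formats}

In this section we determine $\mu(a,b,c)$ up to an absolute constant. We fix $2\leq a\leq b\leq c\leq ab$ and use the following abbreviations.

\begin{notation}\label{not:ABC}
Put $A:=\log a$, $B:=\log b$, $C:=\log c$, and
\[
E:=A+B-C,\qquad V:=\frac{AB}{B+E}.
\]
Note that $0\leq E\leq A\leq B\leq C$, and that $B+E=\log(ab^2/c)$.
\end{notation}

Each slice space provides a distribution on a full Latin set.

\begin{lemma}\label{lem:transversal}
Let $\Phi\subseteq[n_1]\times[n_2]\times[n_3]$ be full and Latin, and let $\{i,j,k\}=[3]$. There is a distribution $P^{(i)}$ on $\Phi$ such that
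\[
H(P^{(i)}_i)=\log n_i\qquad\text{and}\qquad H(P^{(i)}_j)+H(P^{(i)}_k)\geq\log n_i.
\]
\end{lemma}

\begin{proof}
Choose one element of $\Phi$ for each value of the $i$-th coordinate, and let $P^{(i)}$ be uniform on these $n_i$ elements. Since $\Phi$ is Latin, their pairs $(x_j,x_k)$ are distinct. The joint entropy of the coordinates $j$ and $k$ is therefore $\log n_i$, and the inequality follows from subadditivity.
\end{proof}

\begin{proposition}\label{prop:lower}
Every full Latin set $\Phi\subseteq[a]\times[b]\times[c]$ satisfies $\mH(\Phi)\geq V$.
\end{proposition}

\begin{proof}
Let $\xi:=H(P^{(3)}_1)$ and $\eta:=H(P^{(3)}_2)$, so that $\xi\leq A$, $\eta\leq B$ and $\xi+\eta\geq C$. Since
\[
C(B+E)=AB+B^2+E(A-E)\geq2AB,
\]
we have $C\geq2V$. Hence $\eta\geq V$ or $\xi\geq V$. In each case we mix $P^{(3)}$ with another distribution and use the concavity of entropy.

Suppose that $\eta\geq V$. Put $p:=V/\eta$ and $P:=pP^{(3)}+(1-p)P^{(1)}$. Then $H(P_2)\geq p\eta=V$ and $H(P_3)\geq pC\geq V$. Moreover, $A-\xi\leq A-C+\eta=\eta-(B-E)$, and so
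\[
H(P_1)\geq A-p(A-\xi)\geq A-V\Bigl(1-\frac{B-E}{\eta}\Bigr)\geq A-\frac{VE}{B}=V.
\]

Suppose that $\xi\geq V$. Put $p:=V/\xi$ and $P:=pP^{(3)}+(1-p)P^{(2)}$. Then $H(P_1)\geq p\xi=V$ and $H(P_3)\geq pC\geq V$. Moreover, $B-\eta\leq B-C+\xi=\xi-(A-E)$, and so
\[
H(P_2)\geq B-p(B-\eta)\geq B-V\Bigl(1-\frac{A-E}{\xi}\Bigr)\geq B-\frac{VE}{A}=\frac{B^2}{B+E}\geq V.\qedhere
\]
\end{proof}

The matching example has a column-system supported on a few rows and one column.

\begin{proposition}\label{prop:upper}
There is a concise tensor $T$ of format $a\times b\times c$ with $\aSR(T)\leq3\cdot2^V$.
\end{proposition}

\begin{proof}
Put $d:=\lceil c/b\rceil$, so that $1\leq d\leq a$ and $d\leq2c/b$. Let $(\rho_k,\kappa_k)$, for $k\in[c]$, be the first $c$ cells of $[a]\times[b]$ when the array is read row by row. These cells lie in the first $d$ rows, and they meet each of these rows and every column. Define $T:=T_1+T_2$, where
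\[
T_1:=\sum_{k=1}^ce_{\rho_k}\otimes e_{\kappa_k}\otimes e_k,\qquad T_2:=\sum_{i=d+1}^ae_i\otimes e_1\otimes e_i.
\]
The support of $T$ is full. It is also Latin, because for $d<i\leq a$ we have $\rho_k\neq i$ for all $k$, and $\kappa_i=i\neq1$. Thus $T$ is concise.

Let $t:=B/(B+E)\in(0,1]$. The tensor $T^{\boxtimes N}$ is a sum of $2^N$ Kronecker products of copies of $T_1$ and $T_2$. A product with $j$ factors equal to $T_2$ has at most $d^{N-j}a^j$ nonzero slices in direction $1$, and at most $b^{N-j}$ in direction $2$. Its slice rank is therefore at most
\[
\min\{d^{N-j}a^j,\,b^{N-j}\}\leq(d^tb^{1-t})^{N-j}(a^t)^j.
\]
Summing over all the products gives $\aSR(T)\leq d^tb^{1-t}+a^t$. Now $a^t=2^V$, and
\[
\log(d^tb^{1-t})\leq1+t(A-E)+(1-t)B=1+V.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:formats}
For all $2\leq a\leq b\leq c\leq ab$, we have
\[
\boxed{2^V\leq\mu(a,b,c)\leq3\cdot2^V,\qquad\text{where }V=\frac{\log a\cdot\log b}{\log(ab^2/c)}.}
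\]
In particular, every concise tensor $T$ with smallest dimension $a$ satisfies $\aQ(T)\geq\sqrt a$.
\end{theorem}

\begin{proof}
The bounds follow from Corollary~\ref{cor:reduction} and Propositions~\ref{prop:lower} and~\ref{prop:upper}. Since $E\leq B$, we have $V\geq A/2$.
\end{proof}

\begin{example}
For $1\leq\delta\leq2$, the smallest asymptotic subrank in format $n\times n\times\lfloor n^\delta\rfloor$ is of order $n^{1/(3-\delta)}$. For $\delta\geq1$, in format $n\times\lfloor n^\delta\rfloor\times\lfloor n^\delta\rfloor$ it is of order $n^{\delta/(1+\delta)}$. The bound of \cite{BCLSZ} is $n^{1/3}$ in both cases.
\end{example}

\section{Extremal and narrow tensors}\label{sec:extremal}

The proof of Proposition~\ref{prop:lower} ignores the entropy created by mixing two distributions. Keeping track of it leads to exact values. From now on we write
\[
\boxed{L_s:=\log(s-1)\qquad\text{for }s\geq2.}
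\]

\subsection{An entropy inequality}

We first recall the optimality condition for a weighted sum of marginal entropies; compare \cite[Section~2]{Str91}.

\begin{lemma}\label{lem:optimal}
Let $\Phi$ be full, let $\theta_1,\theta_2,\theta_3>0$, and let $P$ be a distribution on $\Phi$ at which $\sum_i\theta_iH(P_i)$ attains its maximum $M$. Then the marginals of $P$ are everywhere positive, and
\[
-\sum_{i=1}^3\theta_i\log P_i(x_i)\leq M\qquad\text{for every }x\in\Phi.
\]
\end{lemma}

\begin{proof}
Fix $x\in\Phi$, let $\delta_x$ be the point mass at $x$, and consider $(1-\eps)P+\eps\delta_x$. The right derivative at $\eps=0$ of the entropy of its $i$-th marginal is $-\log P_i(x_i)-H(P_i)$, which is $+\infty$ if $P_i(x_i)=0$. By maximality, the sum of these derivatives with coefficients $\theta_i$ is at most $0$. This proves the inequality and shows that $P_i(x_i)>0$. Since $\Phi$ is full, all the values of the marginals are positive.
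\end{proof}

\begin{proposition}\label{prop:key}
Let $2\leq a\leq b$, and let $T$ be a concise tensor of format $n_1\times n_2\times n_3$ with $n_1\geq a$ and $n_2,n_3\geq b$. Then, for every $p\in[0,1]$,
\[
\log\aQ(T)\geq\min\Bigl\{h(p)+pL_a,\ \ h(p)+(1-p)L_b,\ \ \tfrac23\bigl(pL_a+(1-p)L_b\bigr)\Bigr\}.
\]
\end{proposition}

\begin{proof}
By Theorems~\ref{thm:tight}, \ref{thm:monotone} and~\ref{thm:strassen}, it suffices to prove the bound for $\mH(\Phi)$, where $\Phi\subseteq[n_1]\times[n_2]\times[n_3]$ is full and Latin. Since entropy is concave, the minimax theorem gives
\[
\mH(\Phi)=\min_\theta M(\theta),\qquad M(\theta):=\max_P\sum_{i=1}^3\theta_iH(P_i),
\]
where $\theta$ ranges over the probability vectors of length $3$. The function $M$ is continuous, so it is enough to bound $M=M(\theta)$ when all the $\theta_i$ are positive. Let $P$ be as in Lemma~\ref{lem:optimal}.

Let $k$ be an index for which $\theta_k$ is smallest, and let $i<j$ be the other two indices. Then $n_i\geq a$ and $n_j\geq b$. Put
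\[
u:=P_i,\qquad v:=P_j,\qquad w:=P_k,\qquad \alpha:=\theta_i-\theta_k,\qquad\alpha':=\theta_j-\theta_k.
\]
The numbers $\alpha$, $\alpha'$ and $3\theta_k$ are nonnegative and sum to $1$. Let $u_*,v_*\in(0,1)$ be the largest values of $u$ and $v$. By Lemma~\ref{lem:optimal}, every $x\in\Phi$ satisfies
\begin{equation}\label{eq:pointwise}
M\geq-\theta_i\log u(x_i)-\alpha'\log v_*-\theta_k\log\bigl(v(x_j)w(x_k)\bigr).
\end{equation}

Fix a point at which $u$ equals $u_*$. As $\Phi$ is full, we can choose $a-1$ elements $x\in\Phi$ whose $i$-th coordinates are distinct and avoid this point. Over these elements, the numbers $u(x_i)$ sum to at most $1-u_*$. As $\Phi$ is Latin, their pairs $(x_j,x_k)$ are distinct, so the numbers $v(x_j)w(x_k)$ sum to at most $1$. Averaging \eqref{eq:pointwise} and using the concavity of the logarithm, we get
\[
M\geq\theta_i\bigl(L_a-\log(1-u_*)\bigr)-\alpha'\log v_*+\theta_kL_a.
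\]
Since $\theta_i=\alpha+\theta_k$ and $\log(1-u_*)\leq0$, this yields
\begin{equation}\label{eq:first}
M\geq\alpha\bigl(L_a-\log(1-u_*)\bigr)-\alpha'\log v_*+2\theta_kL_a.
\end{equation}
The same argument with the roles of $i$ and $j$ exchanged, and with $b-1$ elements, yields
\begin{equation}\label{eq:second}
M\geq\alpha'\bigl(L_b-\log(1-v_*)\bigr)-\alpha\log u_*+2\theta_kL_b.
\end{equation}
We add \eqref{eq:first} and \eqref{eq:second} with coefficients $p$ and $1-p$. By Gibbs' inequality,
\[
-p\log(1-u_*)-(1-p)\log u_*\geq h(p),\qquad -p\log v_*-(1-p)\log(1-v_*)\geq h(p).
\]
Therefore
\[
M\geq\alpha\bigl(h(p)+pL_a\bigr)+\alpha'\bigl(h(p)+(1-p)L_b\bigr)+3\theta_k\cdot\tfrac23\bigl(pL_a+(1-p)L_b\bigr).
\]
The right-hand side is a convex combination of the three quantities in the statement.
\end{proof}

\subsection{Extremal tensors}

\begin{definition}\label{def:gamma}
For $3\leq a\leq b$, put
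\[
p_{a,b}:=\min\Bigl\{\frac{L_b}{L_a+L_b},\,1-\frac1a\Bigr\},\qquad \gamma(a,b):=2^{h(p_{a,b})}(a-1)^{p_{a,b}}.
\]
For $b\leq c\leq a+b-1$, the \textbf{cross tensor} of format $a\times b\times c$ is
\[
T_{a,b,c}:=\sum_{j=1}^be_1\otimes e_j\otimes e_j+\sum_{i=2}^ae_i\otimes e_1\otimes e_{c-a+i}.
\]
\end{definition}

The tensor $T_{n,n,n}$ is the multiplication tensor of the null algebra, and $\gamma(n,n)=2\sqrt{n-1}$. In general, $p=p_{a,b}$ satisfies
\begin{equation}\label{eq:p}
p\geq\tfrac12\qquad\text{and}\qquad(1-p)L_b\geq pL_a.
\end{equation}
Moreover, $\log\gamma(a,b)$ is the entropy of the distribution $\bigl(1-p,\frac p{a-1},\ldots,\frac p{a-1}\bigr)$ on $a$ points. Hence $\gamma(a,b)\leq a$, and
\begin{equation}\label{eq:threshold}
\gamma(a,b)=a\iff p=1-\tfrac1a\iff L_b\geq(a-1)L_a\iff b>(a-1)^{a-1}.
\end{equation}

\begin{lemma}\label{lem:cross}
The tensor $T_{a,b,c}$ is concise, and $\aSR(T_{a,b,c})\leq\gamma(a,b)$.
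\end{lemma}

\begin{proof}
Since $2\leq c-a+2\leq b+1$, the support is Latin and full, so the tensor is concise. If $b>(a-1)^{a-1}$, the bound follows from \eqref{eq:tao} and \eqref{eq:threshold}. Otherwise $p=p_{a,b}$ satisfies $pL_a=(1-p)L_b$, as well as $p\leq1-1/a$ and $1-p\leq1/2\leq1-1/b$.

Every $x$ in the support has $x_1=1$ or $x_2=1$. Consider an element of the support of the $N$-th Kronecker power. Its first two coordinates are words in $[a]^N$ and $[b]^N$ which, together, have at most $N$ entries different from $1$. Thus the first word has at most $pN$ such entries, or the second has at most $(1-p)N$. By \eqref{eq:ball}, the support is covered by at most
\[
2^{N(h(p)+pL_a)}+2^{N(h(p)+(1-p)L_b)}=2\,\gamma(a,b)^N
\]
slices, and the bound follows.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $65\leq a\leq b$. Every concise tensor $T$ of format $n_1\times n_2\times n_3$ with $n_1\geq a$ and $n_2,n_3\geq b$ satisfies $\aQ(T)\geq\gamma(a,b)$. Moreover,
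\[
\mu(a,b,c)=\aQ(T_{a,b,c})=\gamma(a,b)\qquad\text{for }b\leq c\leq a+b-1.
\]
In particular,
\[
\boxed{\mu(n,n,n)=2\sqrt{n-1}\qquad\text{for every }n\geq65.}
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:key} with $p=p_{a,b}$. The first term of the minimum is $\log\gamma(a,b)$. By \eqref{eq:p}, the second term is at least as large, and the third is at least $\frac43pL_a$. Since $L_a\geq6$ and $p\geq\frac12$, we have $\frac13pL_a\geq1\geq h(p)$. Thus the third term is also at least $h(p)+pL_a=\log\gamma(a,b)$. This proves the lower bound, and Lemma~\ref{lem:cross} gives the equalities.
\end{proof}

\begin{remark}\label{rem:small}
For $3\leq n\leq64$, Proposition~\ref{prop:key} with $p=\frac12$ and Lemma~\ref{lem:cross} give
\[
(n-1)^{2/3}\leq\mu(n,n,n)\leq2\sqrt{n-1}.
\]
\end{remark}

\subsection{Narrow tensors}

It is shown in \cite{BCLSZ} that a concise tensor with smallest dimension $a$ has asymptotic subrank $a$ once its other dimensions are large enough. We can now say exactly how large the middle dimension has to be.

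\begin{theorem}\label{thm:narrow}
Let $7\leq a\leq b$. The following are equivalent.
\begin{enumerate}
\item Every concise tensor of format $a\times b\times c$, with $c\geq b$, has asymptotic subrank $a$.
\item $b>(a-1)^{a-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (2) fails, then $\aQ(T_{a,b,b})\leq\gamma(a,b)<a$ by Lemma~\ref{lem:cross} and \eqref{eq:threshold}.

Assume (2), and apply Proposition~\ref{prop:key} with $p=p_{a,b}=1-1/a$. The first term of the minimum is $\log a$. By \eqref{eq:p}, the second term is at least $\log a$, and the third is at least $\frac43pL_a\geq\frac87L_a$. Finally $(a-1)^8\geq a^7$, because $\bigl(\frac a{a-1}\bigr)^7\leq\bigl(\frac76\bigr)^7<3$. Hence the third term is at least $\log a$ as well, and we conclude by \eqref{eq:tao}.
\end{proof}

\begin{remark}
For every $a\geq2$, the same choice of $p$ shows that $b>a^{2a}$ implies (1), since then $(1-p)L_b\geq2\log a$.
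\end{remark}

\section{Symmetric tensors}\label{sec:symmetric}

Passing from a code to its column-system is an operation of order three on equivalence classes of column- and row-nondegenerate codes \cite[Section~3]{ABN}. Its fixed points obey a stronger bound.

\begin{definition}
A tensor $T$ of format $n\times n\times n$ is \textbf{cyclic} if $T^\sigma$ can be obtained from $T$ by a change of basis in each of the three directions.
\end{definition}

Symmetric tensors and alternating tensors are cyclic. The example in the next theorem is the small Coppersmith--Winograd tensor \cite{CW90}, and the estimate for it is well known.

\begin{theorem}\label{thm:symmetric}
Every concise cyclic tensor $T$ of format $n\times n\times n$ satisfies
\[
\boxed{\aQ(T)\geq n^{2/3}.}
\]
For every $n\geq3$, there is a concise symmetric tensor $W$ of this format with
\[
\aQ(W)\leq\aSR(W)\leq\frac3{2^{2/3}}\,(n-1)^{2/3}<2n^{2/3}.
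\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tight}, $T$ degenerates to a concise tight tensor $S$. Since $T$ is cyclic, it also degenerates to $S^\sigma$ and to $S^{\sigma^2}$. Hence
\[
T^{\boxtimes3}\unrhd R:=S\boxtimes S^\sigma\boxtimes S^{\sigma^2}.
\]
The tensor $R$ is tight: it suffices to add injective gradings of its three factors with coefficients $1$, $N$ and $N^2$, for a large $N$. Let $P=P^{(1)}$ be the distribution on $\supp(S)$ given by Lemma~\ref{lem:transversal}. The product of $P$ and its two cyclic shifts is a distribution on $\supp(R)$, and each of its marginals has entropy
\[
H(P_1)+H(P_2)+H(P_3)\geq2\log n.
\]
By Theorems~\ref{thm:monotone} and~\ref{thm:strassen}, we get $\aQ(T)^3=\aQ(T^{\boxtimes3})\geq\aQ(R)\geq n^2$.

For the second statement, let
\[
W:=\sum_{j=2}^n\bigl(e_1\otimes e_j\otimes e_j+e_j\otimes e_1\otimes e_j+e_j\otimes e_j\otimes e_1\bigr).
\]
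This tensor is symmetric, and it is concise by Remark~\ref{rem:latin}. Every element of its support has exactly two coordinates different from $1$. Therefore, for each element of $\supp(W^{\boxtimes N})$, one of its three words has at most $2N/3$ entries different from $1$. By \eqref{eq:ball},
\[
\SR(W^{\boxtimes N})\leq3\cdot2^{N(h(2/3)+\frac23L_n)},
\]
and it remains to note that $2^{h(2/3)}=3/2^{2/3}$.
\end{proof}

The order of growth of the minimum is now known for every format and for symmetric tensors. The following exact values are not determined by our arguments.
\begin{enumerate}
\item Is the null algebra extremal also for $4\leq n\leq64$? By Corollary~\ref{cor:reduction}, this is a question about finitely many tight sets.
\item What is the exact value of $\mu(a,b,c)$ when $c\geq a+b$?
\item Does $W$ have the smallest asymptotic subrank among the concise symmetric tensors of its format, for all large $n$?
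\end{enumerate}

\end{document}
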